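\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{jthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the Gupta--Wolf theorem]{Meromorphic quadratic differentials with a prescribed foliation: a short proof of the Gupta--Wolf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta and Wolf showed that a measured foliation with poles of order at least three on a compact Riemann surface is induced by exactly one meromorphic quadratic differential with given compatible principal parts. We give a finite-dimensional proof. The transverse measures of the edges of one triangulation define a continuous map between two affine spaces of the same dimension. The maximum principle shows that this map is injective and proper, and by invariance of domain it is a homeomorphism.
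\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus $g$, with canonical bundle $K$. A quadratic differential $q$ on $\Sigma$ has a horizontal foliation $F_q$, which carries the transverse measure $\lvert\Im\sqrt q\rvert$. For holomorphic differentials this topological object can be prescribed freely, and it determines $q$ (\cite{HM}; see \cite{Ker}, \cite{Wolf} for other proofs).

\begin{jthm}[Hubbard--Masur]
If $g\geq2$, every measured foliation on $\Sigma$ is measure-equivalent to $F_q$ for exactly one holomorphic quadratic differential $q$.
\end{jthm}

Around a pole of order $n\geq3$, the foliation $F_q$ contains $n-2$ half-planes. Measured foliations with $k$ singularities of this kind form a space $\MF(n_1,\ldots,n_k)$. The foliation no longer determines the differential, and Gupta and Wolf identified the missing data as the \textit{principal parts} of $\sqrt q$ at the poles. These are subject to one real \textit{compatibility} condition at each pole of even order. The definitions are recalled in \S2. Our purpose is to give a short proof of their result \cite[Theorem 1]{GW}.

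\begin{thm}[Gupta--Wolf]\label{main}
Let $p_1,\ldots,p_k$ be distinct points of $\Sigma$, where $k\geq1$ and $2-2g-k<0$. At each $p_i$ choose a local coordinate and an integer $n_i\geq3$. Let $F\in\MF(n_1,\ldots,n_k)$, and let $P_1,\ldots,P_k$ be principal parts compatible with $F$.

Among the quadratic differentials that have a pole of order $n_i$ with principal part $P_i$ at each $p_i$, and are holomorphic elsewhere, there is exactly one whose horizontal foliation is measure-equivalent to $F$.
\end{thm}

\textit{Remarks.} (i) The proof treats any genus, any number of poles, and both parities of the $n_i$ together. It also recovers the parametrization of $\MF(n_1,\ldots,n_k)$ by
\[
N=6g-6+\sum_i(n_i+1)
\]
real numbers (Corollary \ref{param}).

(ii) The statement presupposes a matching between the half-planes of $F$ and those of the principal parts. We make this explicit in \S2.3.

\medskip

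The proof in \cite{GW} constructs an equivariant harmonic map of infinite energy to an $\R$-tree, as a limit along an exhaustion. It needs solutions of a Dirichlet problem and of a partially free boundary problem, decay estimates on long annuli, a compactness argument in a tree that is not locally compact, and a version of Skora's theorem. Poles of order two are treated by harmonic maps in \cite{GW2}. Dias, Gupta and Trnkova \cite{DGT} deduce from \cite{GW2} a different generalization of the Hubbard--Masur theorem, which prescribes the flat geometry of the ends instead of the principal parts. \v{S}ari\'c \cite{Sar} extends the Hubbard--Masur theorem to surfaces of infinite type, but for differentials of finite area.

The argument below uses none of these results, nor the Hubbard--Masur theorem itself. The differentials with the given principal parts form an affine space $Q$. A foliation is determined by the transverse measures of the edges of a triangulation, and compatibility confines these to an affine space $A$ with $\dim A=\dim Q$ (\S3). We show that the resulting map $Q\to A$ is injective, continuous and proper (\S4). Both injectivity and properness come from the fact that a subharmonic function that is bounded above on a punctured compact surface is constant. The other inputs are Riemann--Roch, invariance of domain, and the standard facts about leaf spaces stated in \S2.4.

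Several ideas are borrowed. The continuity method is that of Hubbard and Masur \cite{HM}. The edge coordinates and the relation \eqref{ptolemy} are familiar from laminations on bordered surfaces (\cite{FG}, \cite{FT}). The injectivity argument is that of \cite{GW} with a shorter last step, and comparison with a model map near a pole is also used there. Rescaling a divergent sequence is a standard way to obtain an a priori bound (see, for example, \cite{Sim}). What is new, to our knowledge, is the reduction of Theorem \ref{main} to a properness statement, and the proof of that statement (Proposition \ref{proper}).

\section{Background}

Put $X=\Sigma\setminus\{p_1,\ldots,p_k\}$. Let $\tilde X$ be its universal cover and $\Gamma$ the deck group. When working at one pole we drop the index $i$, write $z$ for the chosen coordinate, and put $m=n-2$.

\subsection{Quadratic differentials and principal parts}

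A \textit{principal part} of order $n$ is a polynomial $P$ of degree less than $\lfloor n/2\rfloor$ with $P(0)\neq0$, taken up to sign. We fix the sign and set $\omega=z^{-n/2}P(z)\,dz$. A differential $q$ has principal part $P$ if, for a suitable branch,
\[
\sqrt q=z^{-n/2}\bigl(P(z)+O(z^{\lfloor n/2\rfloor})\bigr)\,dz .
\]
Equivalently, $q-\omega^2$ has a pole of order at most $\lceil n/2\rceil$. In that case, for either parity of $n$,
\begin{equation}\label{close}
\sqrt q-\omega\ \text{ is a holomorphic $1$-form in the variable $\sqrt z$ near $0$.}
\end{equation}

Let $Q$ be the set of quadratic differentials that are holomorphic on $X$ and have the principal parts $P_1,\ldots,P_k$. Put $D=\sum_i\lceil n_i/2\rceil\,p_i$. Since $\deg K^2(D)>2g-2$, we have $H^1(\Sigma,K^2(D))=0$. Hence $Q$ is non-empty, and it is an affine space over $H^0(\Sigma,K^2(D))$. If $k_0$ of the $n_i$ are even, Riemann--Roch gives
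\begin{equation}\label{dimQ}
\dim_\R Q=6g-6+2\deg D=N-k_0 .
\end{equation}

\subsection{Structure at the poles}

Let $U$ be a small punctured coordinate disk at a pole, and let $\tilde U$ be a component of its preimage in $\tilde X$. This is a universal cover of $U$, and on it we have the local coordinate
\[
\zeta=\frac{P(0)}{1-n/2}\,z^{1-n/2},
\]
which tends to infinity at the pole. We call the $m$ radii of $U$ on which $\zeta$ is imaginary the \textit{spokes}. Number their lifts to $\tilde U$ counterclockwise by $a\in\Z$. Let $\epsilon_a=\pm1$ be the sign of $\Im\zeta$ on spoke $a$, so that $\epsilon_{a+1}=-\epsilon_a$. Let $S_a$ be the closed sector between spokes $a$ and $a+1$.

Call a germ $q$ at the pole \textit{aligned} if it has the same leading term as $\omega^2$. Then there is an $R$ such that $\lvert\sqrt q/d\zeta-1\rvert\leq1/3$ for $\lvert\zeta\rvert\geq R$. In this region the horizontal leaves are the level curves of the harmonic function
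\[
y_q=\Im\int\sqrt q ,
\]
which is defined up to an additive constant. In the coordinate $\zeta$ they are graphs of slope at most $1/2$ in absolute value. This gives the usual picture (compare \cite[\S7]{Str}):
\begin{itemize}
\item[(A)] Let $x_a$ be a point of spoke $a$ with $\lvert\zeta\rvert\geq2R$. The leaf through $x_a$ is a graph over the whole real axis. It bounds a closed foliated \textit{half-plane} $H_a$, all of whose leaves cross the spoke transversely. The half-planes of different spokes are disjoint, and $\epsilon_ay_q\to+\infty$ along spoke $a$.
\item[(B)] The line $L_a=S_a\cap\{\lvert\Re\zeta\rvert=2R\}$ is transverse to the leaves and runs from $H_a$ to $H_{a+1}$, and $y_q$ maps it bijectively to $\R$. Every point of $S_a$ with $\lvert\zeta\rvert\geq3R$ is joined to $L_a$ by a segment of a leaf in $S_a\cap\{\lvert\zeta\rvert\geq R\}$.
\end{itemize}

\subsection{Measured foliations with poles}

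We consider measured foliations on $X$ with finitely many singularities, each having at least three prongs. In some smooth chart at each $p_i$, the foliation is required to be the horizontal foliation of a germ with a pole of order $n_i$. After an isotopy supported near the poles, the chart is the given coordinate and the germ is aligned. From now on a \textit{foliation} is one in this position. For $q\in Q$, the foliation $F_q$ is already in this position.

The isotopy can be altered by a twist about a pole through a multiple of $2\pi/m$. Choosing it amounts to matching the half-planes of the foliation with the spokes. This choice is part of the data of Theorem \ref{main}, since different choices lead in general to different differentials. In \cite[\S4]{GW} it is made by taking a representative of $F$ that agrees near the pole with the foliation of the principal part, and in \cite{DGT} it is recorded by asymptotic directions and twist parameters. We allow any choice.

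A \textit{decoration} of a foliation is a choice of a point $x_a$ as in (A) on each spoke in $X$. These points play the role of the \textit{distinguished points} of \cite{GW}, at which the half-planes touch the boundary of a chosen disk about the pole. The transverse measure of a homotopy class of closed curves, or of arcs with fixed endpoints, is the infimum over its representatives. Sliding endpoints along the spokes identifies the classes of arcs between distinguished points for any two decorations.

\begin{defn}\label{equiv}
Two foliations are \textit{measure-equivalent} if they can be decorated so that they give the same transverse measure to every class of closed curves and to every class of arcs between distinguished points. The set of equivalence classes is $\MF(n_1,\ldots,n_k)$.
\end{defn}

The remark after Proposition \ref{coords} compares this with the formulations in \cite{GW}.

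Let $M$ be the set of all spokes in $X$, and let $\tilde M$ be the set of their lifts to $\tilde X$. A decoration gives a point $x_a$ and a half-plane $H_a$ for every $a\in\tilde M$. We write $d_{ab}$ for the transverse measure of the class of arcs from $x_a$ to $x_b$. For consecutive spokes, the numbers $d_{a-1,a}$ are the \textit{local parameters} of \cite{GW}.

\begin{defn}\label{compat}
The principal parts are \textit{compatible} with a foliation if at each pole of even order
\begin{equation}\label{compeq}
\sum_{a=1}^{m}\epsilon_a\,d_{a-1,a}=2\pi\,\Re\Res\omega .
\end{equation}
\end{defn}

Both sides change sign with $P$. In \cite{GW} the condition is stated up to sign, and the two signs are exchanged by turning the matching through one spoke. Lemma \ref{affine} shows that \eqref{compeq} is independent of the decoration and is necessary for the conclusion of Theorem \ref{main}.

\subsection{Leaf spaces as $\R$-trees}

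For a foliation $F$ and $x,x'\in\tilde X$, let $d_F(x,x')$ be the infimum of the transverse measures of paths from $x$ to $x'$. The associated metric space $T_F$ is the \textit{leaf space}. The group $\Gamma$ acts on it by isometries, and the \textit{collapsing map} $u_F:\tilde X\to T_F$ is equivariant. We use two standard facts (see \cite[Expos\'e 5]{FLP}, \cite[Chapter 11]{Kap} and \cite[\S\S14, 24]{Str}).
\begin{itemize}
\item[(T)] The space $T_F$ is an $\R$-tree. An arc transverse to the leaves, parametrized by transverse measure, is mapped isometrically by $u_F$.
\item[(G)] If $F=F_q$ with $q\in Q$, then the geodesic from $x$ to $x'$ for the complete flat metric of $q$ on $\tilde X$ has transverse measure $d_F(x,x')$.
\end{itemize}
These are usually stated for closed surfaces. To transfer them, exhaust $X$ by compact subsurfaces $Y$ with alternately horizontal and vertical sides. Doubling $Y$ along its vertical sides, and then along the remaining boundary, gives a closed foliated surface. It folds back onto $Y$ without changing the measures of paths. Thus the assertions hold for paths in $\tilde Y$, and they pass to the limit, since $\R$-trees are the connected metric spaces that satisfy the four-point inequality
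\[
d(x,x')+d(w,w')\leq\max\bigl(d(x,w)+d(x',w'),\ d(x,w')+d(x',w)\bigr).
\]
We also use that an isometry between subsets of $\R$-trees extends uniquely to their convex hulls. See \cite[Chapter 2]{Chi} for these properties of trees.

\begin{lem}\label{tree}
Let $F$ be a decorated foliation.
\begin{enumerate}
\item[(i)] Each $u_F(H_a)$ is a ray starting at $u_F(x_a)$, called the \emph{prong} $a$. Points at distances $s$ and $t$ along two distinct prongs $a$ and $b$ are at distance $s+d_{ab}+t$ from each other.
\item[(ii)] Let $q$ be the germ defining $F$ at a pole. For each sector $S_a$ there is an isometric parametrization $\ell_a:\R\to T_F$ of the line joining the ends of the prongs $a$ and $a+1$, such that
\[
u_F=\ell_a\circ y_q\quad\text{on $S_a$, near the pole.}
\]
\item[(iii)] The tree $T_F$ is the convex hull of its prongs.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (A) and (T), because a path can leave $H_a$ only through its boundary, which is a single leaf. For (ii), take $\ell_a=u_F\circ(y_q|_{L_a})^{-1}$ and use (B) and (T).

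For (iii), let $T'$ be the convex hull. The distance from $u_F(x)$ to $T'$ descends to a continuous function on $X$. It vanishes near the poles by (ii), so it has a maximum. Every point of $T_F$ is the image of a non-singular point, and so by (T) is interior to a segment. If the point is at positive distance from $T'$, this distance increases in one of the two directions along the segment. Hence the maximum is zero, and $T'$ is dense. It therefore has points on two sides of any given point, and contains that point by convexity.
\end{proof}

Call a continuous map from a Riemann surface to an $\R$-tree \textit{elementary} if, away from a discrete set, it is locally of the form $\sigma\circ y$, where $y$ is a harmonic function and $\sigma$ is an isometric embedding of an interval. Constant maps are elementary, and so is the collapsing map of $F_q$.

\begin{lem}\label{subh}
The distance between two elementary maps to the same tree is subharmonic.
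\end{lem}

\begin{proof}
In a tree the function $(s,t)\mapsto d(\sigma_1(s),\sigma_2(t))$ is convex, and a convex function of two harmonic functions is subharmonic. Isolated points are removable for subharmonic functions that are bounded above.
\end{proof}

By the same removability, a subharmonic function that is bounded above on a punctured disk obeys the maximum principle, and one that is bounded above on $X$ is constant.

\section{Coordinates for measured foliations with poles}

Replace each $p_i$ by its circle of directions. This gives a compact bordered surface, on whose boundary the spokes mark $\lvert M\rvert=\sum_i(n_i-2)$ points. Fix a triangulation with exactly these vertices, allowing loops and multiple edges. Let $E$ be its set of edges, including the $\lvert M\rvert$ boundary arcs. There are $(2\lvert E\rvert-\lvert M\rvert)/3$ triangles, so Euler's formula gives
\[
\lvert E\rvert-\lvert M\rvert=6g-6+3k+\lvert M\rvert=N .
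\]
The lifted triangulation has vertex set $\tilde M$. This set lies on the boundary of a simply connected surface, and so is cyclically ordered.

The measures $d_{ab}$ of the edges assign a vector in $\R^E$ to each decorated foliation. By Lemma \ref{tree}(i), moving each $x_a$ towards the pole through measure $t_a$ adds $t_a+t_b$ to $d_{ab}$. The linear map $\R^M\to\R^E$ given by $t\mapsto(t_a+t_b)$ is injective, since each vertex belongs to a triangle. Thus a foliation $F$ determines a point
\[
h(F)\in V:=\R^E/\R^M\cong\R^N
\]
that does not depend on the decoration.

\begin{lem}\label{recursion}
For any distinct $a,a'\in\tilde M$, the measure $d_{aa'}$ is given by a continuous function on $\R^E$ that does not depend on the foliation. Translation by $t\in\R^M$ adds $t_a+t_{a'}$ to this function.
\end{lem}

\begin{proof}
We claim that if $a,b,a',b'$ are distinct and in cyclic order, then
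\begin{equation}\label{ptolemy}
d_{aa'}+d_{bb'}=\max\bigl(d_{ab}+d_{a'b'},\ d_{ab'}+d_{a'b}\bigr).
\end{equation}
The inequality $\leq$ is the four-point inequality. For the reverse, take paths from $x_a$ to $x_{a'}$ and from $x_b$ to $x_{b'}$. We may assume that they avoid the interiors of the four half-planes, since an excursion into one can be replaced by a segment of its boundary leaf. Prolonged along the spokes, the paths have linked endpoints, so the original paths meet. Cutting them at a common point and rejoining the pieces shows that their total measure is at least each sum on the right.

Now use induction on the number of lifted edges that separate $a$ from $a'$. If there are none, then $aa'$ is an edge. Otherwise there is a triangle $abb'$ whose side $bb'$ separates $a$ from $a'$. Fewer edges separate $b$ or $b'$ from $a'$, so solving \eqref{ptolemy} for $d_{aa'}$ gives a function with the stated properties.
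\end{proof}

Three distinct labels $a,b,c\in\tilde M$ have a \textit{center} $o_{abc}\in T_F$, the common point of the three lines that join the ends of their prongs.

\begin{prop}\label{coords}
\textup{(i)} Two foliations $F$ and $G$ are measure-equivalent if and only if $h(F)=h(G)$. In that case there is an equivariant isometry $T_F\to T_G$ which, for suitable decorations, takes each prong to the prong with the same label.

\textup{(ii)} Fix two triples of labels. If the sequence $h(F_j)$ is bounded in $V$, then the distance in $T_{F_j}$ between the centers of these triples is bounded.
\end{prop}

\begin{proof}
(i) Measure-equivalence clearly implies $h(F)=h(G)$. Conversely, suppose $h(F)=h(G)$. On each spoke, move the distinguished point of either $F$ or $G$ towards the pole, so that the two vectors in $\R^E$ become equal. By Lemma \ref{recursion} all the $d_{ab}$ then agree. By Lemma \ref{tree}(i), matching the prongs is an equivariant isometry between their unions. By Lemma \ref{tree}(iii) it extends uniquely, and hence equivariantly, to an isometry $T_F\to T_G$. The measures of closed curves agree as well, since the class of $\gamma\in\Gamma$ has measure $\inf_{w\in T_F}d(w,\gamma w)$.

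(ii) Changing one label at a time, we may assume that the triples are $abc$ and $abc'$. Then
\[
d(o_{abc},o_{abc'})=\tfrac12\,\lvert d_{ac}-d_{bc}-d_{ac'}+d_{bc'}\rvert ,
\]
and by Lemma \ref{recursion} the right side is given by a continuous function on $V$.
\end{proof}

\textit{Remark.} In \cite[Definition 3]{GW} equivalence is tested on simple curves and on simple arcs with endpoints on circles about the poles. In the proofs there, it is used in the form of an equivariant isometry of leaf spaces. Part (i) covers both forms: agreement on finitely many simple arcs already yields the isometry. Arcs that end at other points of the circles add nothing. Indeed, each circle is transverse to the leaves between consecutive distinguished points, so that piece maps isometrically onto $[u_F(x_a),u_F(x_{a+1})]$.

\begin{lem}\label{affine}
The equations \eqref{compeq} define an affine subspace $A\subset V$ with $\dim A=\dim_\R Q$. Moreover $h(F_q)\in A$ for every $q\in Q$.
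\end{lem}

\begin{proof}
The left sides of \eqref{compeq} are $k_0$ non-zero linear forms on $\R^E$ that involve disjoint sets of boundary edges. They vanish on $\R^M$ because the signs alternate. So $\dim A=N-k_0$, which agrees with \eqref{dimQ}. For $F_q$, (B) and (T) give $\epsilon_ad_{a-1,a}=y_q(x_a)-y_q(x_{a-1})$. At a pole of even order these add up to $\Im\oint\sqrt q=2\pi\,\Re\Res\omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We show that the map
\[
\Phi:Q\to A,\qquad\Phi(q)=h(F_q),
\]
is a homeomorphism. For differentials $q_j\in Q$, we write $u_j:\tilde X\to T_j$ for the collapsing maps and $\ell_a^j$ for the lines of Lemma \ref{tree}(ii).

\subsection*{Uniqueness}

\begin{prop}\label{inj}
The map $\Phi$ is injective.
\end{prop}

\begin{proof}
Suppose $\Phi(q_1)=\Phi(q_2)$, and identify $T_1$ with $T_2$ by Proposition \ref{coords}(i). By Lemma \ref{subh}, the distance $d(u_1,u_2)$ descends to a subharmonic function on $X$. The maps $\ell^1_a$ and $\ell^2_a$ parametrize the same line in the same direction. Hence on each sector $S_a$, near the pole,
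\[
d(u_1,u_2)=\lvert y_{q_1}-y_{q_2}+\mathrm{const}\rvert .
\]
This is bounded by \eqref{close}, so $d(u_1,u_2)$ is constant. The same formula now shows that $y_{q_1}-y_{q_2}$ is constant on an open set. Thus $\sqrt{q_1}=\sqrt{q_2}$ there, and $q_1=q_2$.
\end{proof}

\subsection*{Existence}

To apply invariance of domain we need two more properties of $\Phi$.

\begin{prop}\label{cont}
The map $\Phi$ is continuous.
\end{prop}

\begin{proof}
Let $q_j\to q$ in $Q$. Then $q_j/q\to1$ uniformly outside any neighborhood of the zeros of $q$, and in particular near the poles. So one $R$ serves in \S2.2 for $q$ and all large $j$, and the same points $x_a$ decorate all these foliations. Write $d_j$ and $d$ for their pseudo-distances on $\tilde X$. It suffices to show that $d_j(x,x')\to d(x,x')$ for fixed $x,x'$.

The transverse measure of each fixed path converges, so $\limsup d_j(x,x')\leq d(x,x')$.

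For the reverse inequality, let $\alpha_j$ be the $q_j$-geodesic from $x$ to $x'$. Its $q_j$-length is at most a constant $C$, and by (G) its $q_j$-measure is $d_j(x,x')$. Choose $\delta_0$ so that the $q$-balls of radius $2\delta_0$ about the zeros of $q$ in $\tilde X$ are disjoint. For large $j$, a path between two of the concentric balls of radius $\delta_0$ has $q_j$-length at least $\delta_0$. Hence $\alpha_j$ meets at most $B=1+C/\delta_0$ of them.

Fix $\delta<\delta_0$. For each concentric ball of radius $\delta$ in turn, replace the part of $\alpha_j$ between its first and last visits by a path in the ball of $q$-length at most $2\delta$. On what remains of $\alpha_j$ we have $\sqrt q=(1+o(1))\sqrt{q_j}$ uniformly. Therefore
\[
d(x,x')\leq d_j(x,x')+o(1)\,C+2B\delta .
\]
Let $j\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{prop}\label{proper}
The map $\Phi$ is proper.
\end{prop}

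\begin{proof}
Suppose that $q_j\to\infty$ in $Q$ while $\Phi(q_j)$ stays bounded. Since $Q$ is a finite-dimensional affine space, after passing to a subsequence there are numbers $\rho_j\to\infty$ such that $q_j/\rho_j^2$ converges locally uniformly on $X$ to a differential $\psi\neq0$.

Fix a triple of labels, and let $o_j\in T_j$ be its center. Define functions on $\tilde X$ by
\[
f_j(x)=\frac{d(u_j(x),o_j)-\nu_j}{\rho_j},
\]
where the constant $\nu_j$ is chosen so that $f_j$ vanishes at a fixed base point. Each $f_j$ is subharmonic by Lemma \ref{subh}, and is $1$-Lipschitz for the flat metric of $q_j/\rho_j^2$. So a subsequence converges locally uniformly to a continuous subharmonic function $f$. We show that $f$ descends to $X$, is not constant, and is bounded above. This is impossible.

\medskip
\textit{Step 1: $f$ descends to $X$.} For $\gamma\in\Gamma$ we have
\[
\lvert f_j(\gamma x)-f_j(x)\rvert\leq d(\gamma^{-1}o_j,o_j)/\rho_j .
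\]
The point $\gamma^{-1}o_j$ is the center of another fixed triple, so the right side tends to zero by Proposition \ref{coords}(ii).

\medskip
\textit{Step 2: $f$ is not constant.} Take a compact vertical segment of $\psi$, of length $\eta>0$, that avoids the zeros. For large $j$ it is transverse to $F_{q_j}$, so by (T) its image under $u_j$ is a segment of length $(\eta+o(1))\rho_j$. Along a segment in a tree, the distance to any given point varies by at least half the length of the segment. Hence $f$ varies by at least $\eta/2$.

\medskip
\textit{Step 3: $f$ is bounded above near each pole.} We build a model map to $T_j$ on a disk whose size does not depend on $j$, and compare it with $u_j$.

On $\tilde U$ put $y=\Im\int\omega$. Let $\tau\in\Gamma$ be the deck transformation of $\tilde U$ that goes twice around the pole. It takes spoke $a$ to spoke $a+2m$, and $y\circ\tau=y+\kappa$ for a constant $\kappa$. By \eqref{close}, for each $j$ the function $y_{q_j}-y$ is bounded and $\tau$-invariant near the pole.

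Far out on spoke $a$, both $\ell^j_{a-1}\circ y_{q_j}$ and $\ell^j_a\circ y_{q_j}$ equal $u_j$. So these two lines agree, together with their parametrizations, from the end of prong $a$ to the center of the triple $(a-1,a,a+1)$. If $s^j_a$ is the parameter of that center, then
\begin{equation}\label{merge}
\ell^j_{a-1}(s)=\ell^j_a(s)\quad\text{whenever}\quad\epsilon_a(s-s^j_a)\geq0 .
\end{equation}
Choose the additive constant in $y_{q_j}$ so that $s^j_0=0$. The number $\lvert s^j_{a+1}-s^j_a\rvert$ is the distance between two centers on the line $\ell^j_a$. By Proposition \ref{coords}(ii), it follows that $s^j_a$ is bounded in $j$ for each $a$. The equivariance of $u_j$ gives
\begin{equation}\label{period}
\ell^j_{a+2m}(s+\kappa)=\tau\,\ell^j_a(s),\qquad s^j_{a+2m}=s^j_a+\kappa .
\end{equation}

Recall that $\epsilon_ay\to+\infty$ along spoke $a$. Hence there is an $r>0$, \textit{independent of $j$}, such that $\epsilon_a(y-s^j_a)>0$ on the part of spoke $a$ where $\lvert z\rvert\leq r$. We choose $r$ for $0\leq a<2m$, and by \eqref{period} it then works for every $a$. Define
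\[
\phi_j=\ell^j_a\circ y\quad\text{on }S_a\cap\{\lvert z\rvert\leq r\}.
\]
By \eqref{merge}, the formulas for adjacent sectors agree in a neighborhood of their common spoke. So $\phi_j$ is a well-defined elementary map, and it is $\tau$-equivariant by \eqref{period}.

By Lemma \ref{subh}, the function
\[
\hat f_j=\frac{d(u_j,\phi_j)-\nu_j}{\rho_j}
\]
descends to a subharmonic function on the double cover of $\{0<\lvert z\rvert\leq r\}$, which is again a punctured disk. For each fixed $j$ it is bounded, because $d(u_j,\phi_j)=\lvert y_{q_j}-y\rvert$ near the pole. The maximum principle gives
\begin{equation}\label{maxp}
\hat f_j\leq\max_{\lvert z\rvert=r}\hat f_j .
\end{equation}
On the other hand, on $S_a\cap\{\lvert z\rvert\leq r\}$ we have
\[
\rho_j\,\lvert\hat f_j-f_j\rvert\leq d(\phi_j,o_j)\leq\lvert y-s^j_a\rvert+d\bigl(\ell^j_a(s^j_a),o_j\bigr).
\]
The last term is again a distance between the centers of two fixed triples. So the right side is bounded on compact sets, independently of $j$, and $\hat f_j\to f$ locally uniformly. Passing to the limit in \eqref{maxp}, we obtain $f\leq\max_{\lvert z\rvert=r}f$ on $\{0<\lvert z\rvert\leq r\}$.
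\end{proof}

\subsection*{Finishing the proof}

By Lemma \ref{affine} and Propositions \ref{inj} and \ref{cont}, the map $\Phi$ is a continuous injection between non-empty real affine spaces of the same dimension. By invariance of domain it is open. By Proposition \ref{proper} its image is also closed. Hence $\Phi:Q\to A$ is a homeomorphism.

If the principal parts are compatible with $F$, then $h(F)\in A$. So exactly one $q\in Q$ satisfies $h(F_q)=h(F)$. By Proposition \ref{coords}(i), this equation says that $F_q$ is measure-equivalent to $F$. This proves Theorem \ref{main}. \qed

\begin{cor}\label{param}
The map $h:\MF(n_1,\ldots,n_k)\to V\cong\R^N$ is a bijection.
\end{cor}

\begin{proof}
It is injective by Proposition \ref{coords}(i). The residues at the poles of even order can be changed freely without moving the spokes. So every point of $V$ lies in $A=\Phi(Q)$ for some choice of principal parts.
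\end{proof}

\end{document}
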